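\documentclass{amsart}
\usepackage{amsmath,amsfonts}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\eps}{\epsilon}
\newcommand{\PF}{\mathcal{L}}
\newcommand{\Id}{\mathrm{Id}}

\begin{document}
\title{A Continuity Approach to the Approximation of Linear Response}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Bahsoun, Galatolo, Nisoli and Niu proved that linear response can be approximated, to any prescribed accuracy, by a finite sum of iterates of a finite rank operator. We give a simpler proof of their theorem, by one induction that uses only continuity. The same induction proves the linear response formula. For expanding circle maps, our hypotheses on the discretization can be checked without a Lasota--Yorke inequality.
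\end{abstract}

\maketitle

\section{Introduction}
When a dynamical system is perturbed, its physical measure often moves differentiably. The derivative, called the linear response, is then given by a series of iterates of the unperturbed transfer operator $\PF$; see \cite{R} and the survey \cite{Ba}. Can this series be computed from finite dimensional data? Bahsoun, Galatolo, Nisoli and Niu \cite[Theorem 2.2]{BGNN} showed that it can: one truncates the series and replaces $\PF$ by a finite rank operator $\PF_\eta$.

\bigskip

Our aim is to simplify the proof of that theorem. The original argument expands $\PF^k-\PF_\eta^k$ in a telescoping sum, sums again over $k$, and splits the total error into three parts, which are estimated separately. Nisoli and Taylor-Crush \cite{NT} use the same scheme for intermittent maps. The recent works \cite{GLN,LNG} treat related problems through the inverse of $\Id-\PF_\eta$ on measures of zero average. That route does not give the theorem of \cite{BGNN}, under whose hypotheses this inverse need not exist (Remark \ref{rem:example}).

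\bigskip

Our approach is to pass to the limit in one term of the series at a time. If a family is bounded in the strong norm and converges in the weak norm, then $\PF_\eta$ and $\PF$ send it to families with the same limit. So each term converges, and hence so does each finite sum. No telescoping expansion, double sum or uniform bound on powers is needed.

The ingredients are classical. Convergence in one norm with boundedness in another is the two-norm convergence of Alexiewicz \cite{A}. That consistent and stable approximations converge, and can be composed, is a basic principle of numerical analysis \cite{LR,St}. The choice of the truncation before the mesh comes from \cite{BGNN}. Our contribution is the observation that nothing more is required, either for the approximation theorem or for the response formula.

\bigskip

Section \ref{sec:general} contains the proof, which consists of Lemma \ref{lem} and the paragraph following Theorem \ref{main}, together with the proof of the response formula. Section \ref{sec:circle} treats expanding circle maps. Section \ref{sec:app} is an appendix that recovers the explicit error bound used for computations in \cite{BGNN}. The last two sections are not used in Section \ref{sec:general}.

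\section{A general framework for the response and its approximation}\label{sec:general}
We work in the setting of \cite[Section 2]{BGNN}. Let $B_{ss}\subseteq B_s\subseteq B_w$ be Banach spaces of finite signed Borel measures on a compact manifold with boundary $X$, with $\|\cdot\|_w\le\|\cdot\|_s\le\|\cdot\|_{ss}$. The subspace $V_s^0=\{v\in B_s: v(X)=0\}$ is assumed closed in $B_s$. For $\eps\ge0$, let $\PF_\eps$ be a linear operator acting on these spaces, which preserves probability measures and has a unique fixed probability measure $h_\eps\in B_{ss}$. Write $\PF=\PF_0$ and $h=h_0$.

\begin{lemma}\label{lem}
Let $\PF$ be continuous on $B_w$. Let $A_t:B_s\to B_s$ be linear operators, and let $x_t\in B_s$, $x\in B_w$. Suppose that, as $t\to0$,
\[
\|A_t-\PF\|_{B_s\to B_w}\to0,\qquad \|x_t-x\|_w\to0,
\]
and that $\|A_t^kx_t\|_s$ stays bounded for each fixed $k\ge0$. Then $A_t^kx_t\to\PF^kx$ in $B_w$ for each $k\ge0$.
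\end{lemma}

\begin{proof}
The case $k=0$ is assumed. If $y_t:=A_t^kx_t\to\PF^kx$ in $B_w$, write
\[
A_t^{k+1}x_t=\PF y_t+(A_t-\PF)y_t.
\]
In $B_w$, the first term tends to $\PF^{k+1}x$ because $\PF$ is continuous, and the second tends to $0$ because $y_t$ is bounded in $B_s$.
\end{proof}

The next statement identifies the response. It is \cite[Proposition 2.1]{BGNN} with weaker assumptions; for related results see \cite{Li,G}.

\begin{proposition}\label{prop}
Assume the following.
\begin{enumerate}
\item $\PF$ is continuous on $B_w$.
\item $\|\PF_\eps-\PF\|_{B_s\to B_w}\to0$ as $\eps\to0$.
\item There are $C_1>0$ and $0<\rho<1$ with $\|\PF_\eps^nv\|_s\le C_1\rho^n\|v\|_s$ for all $v\in V_s^0$, $n\ge0$ and $\eps\ge0$.
\item For some operator $\hat\PF:B_{ss}\to B_s$, the measures $g_\eps:=\eps^{-1}(\PF_\eps-\PF)h$ converge in $B_s$ to $g:=\hat\PF h$ as $\eps\to0$.
\end{enumerate}
Then $g\in V_s^0$, the Neumann series
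\begin{equation}\label{series}
\hat h:=(\Id-\PF)^{-1}\hat\PF h=\sum_{k=0}^\infty\PF^kg
\end{equation}
converges in $B_s$, and $\|\eps^{-1}(h_\eps-h)-\hat h\|_w\to0$ as $\eps\to0$.
\end{proposition}

\begin{proof}
Since $\eps g_\eps=\PF_\eps h-h$ is a difference of probability measures, $g_\eps\in V_s^0$. Hence $g\in V_s^0$, and \eqref{series} converges by (3).

The quotient $v_\eps:=\eps^{-1}(h_\eps-h)\in V_s^0$ satisfies $v_\eps=g_\eps+\PF_\eps v_\eps$. Iterating this identity, and noting that $\PF_\eps^nv_\eps\to0$ as $n\to\infty$, we get
\[
v_\eps=\sum_{k=0}^\infty\PF_\eps^kg_\eps.
\]
For all small $\eps$, the $k$-th term has strong norm at most $C_1\rho^k(\|g\|_s+1)$. By Lemma \ref{lem} it tends to $\PF^kg$ in $B_w$. Dominated convergence for series gives $v_\eps\to\hat h$ in $B_w$.
\end{proof}

The notation in \eqref{series} is unambiguous: $\hat h=g+\PF\hat h$ by (1), and the iteration above shows that any solution of $v=g+\PF v$ in $V_s^0$ equals the series.

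\bigskip

We turn to the approximation of $\hat h$. Let $\eta$ range over a set of positive numbers accumulating at $0$. Let $\Pi_\eta:B_s\to B_s$ be finite rank operators, put $\PF_\eta=\Pi_\eta\PF\Pi_\eta$, and let $f_\eta\in B_s$. As in \cite{BGNN}, the subscript $\eta$ always refers to the discretization and $\eps$ to the perturbation.

\begin{theorem}\label{main}
In addition to the assumptions of Proposition \ref{prop}, assume the following.
\begin{enumerate}
\item $\sup_\eta\|f_\eta\|_s<\infty$, and $\|f_\eta-\hat\PF h\|_w\to0$ as $\eta\to0$.
\item $\|\PF_\eta-\PF\|_{B_s\to B_w}\to0$ as $\eta\to0$.
\item $\sup_\eta\|\PF_\eta\|_{B_s\to B_s}<\infty$.
\end{enumerate}
Then for every $\tau>0$ there is $l^*\in\mathbb N$ such that, for all sufficiently small $\eta$,
\[
\Big\|(\Id-\PF)^{-1}\hat\PF h-\sum_{k=0}^{l^*-1}\PF_\eta^kf_\eta\Big\|_w<\tau.
\]
\end{theorem}

\begin{proof}
Choose $l^*$ so that the partial sum $S=\sum_{k<l^*}\PF^kg$ of \eqref{series} satisfies $\|\hat h-S\|_w<\tau$. By (1) and (3), $\PF_\eta^kf_\eta$ is bounded in $B_s$ for each fixed $k$. Lemma \ref{lem} therefore gives $\sum_{k<l^*}\PF_\eta^kf_\eta\to S$ in $B_w$, so this sum is also within $\tau$ of $\hat h$ for all small $\eta$.
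\end{proof}

\begin{remark}
Theorem \ref{main} contains \cite[Theorem 2.2]{BGNN}. Indeed, the hypotheses there are ours with the following additions:
\begin{enumerate}
\item the powers of $\PF$ and $\PF_\eps$ are uniformly bounded on $B_w$;
\item the two operator limits hold at rates $C\eps$ and $C\eta$;
\item all powers of $\PF_\eta$, and not just the first, are uniformly bounded on $B_s$;
\item $f_\eta\in V_s^0$, and $\Pi_\eta f\to f$ in $B_w$ for every $f\in B_s$.
\end{enumerate}
That these can be dropped from the theorem could also be seen by inspecting the original proof. In the proof above they do not arise. Lemma \ref{lem} does not even need linearity: it holds, with the same proof, for any continuous map $\PF$ of $B_w$ and any maps $A_t$ that converge to $\PF$ in the weak norm uniformly on bounded subsets of $B_s$.
\end{remark}

\section{Expanding circle maps and their discretizations}\label{sec:circle}
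Let $T$ be an orientation preserving $C^3$ expanding circle map with $T(0)=0$, viewed as a map of $[0,1]$ with inverse branches $\psi_1,\dots,\psi_d$. Take $B_w=C^0([0,1])$ and $B_s=C^1([0,1])$, with $\|f\|_{C^1}=\|f\|_\infty+\|f'\|_\infty$. The transfer operator $\PF f=\sum_j\psi_j'\cdot(f\circ\psi_j)$ is bounded on both spaces.

We recall the discretization of \cite[Subsection 3.2]{BGNN}. Let $\eta=1/m$ and $a_i=i\eta$. Given $f\in C^1$, define $p\in C^1$ by
\[
p(a_i+t\eta)=f(a_i)+\big(f(a_{i+1})-f(a_i)\big)(3t^2-2t^3),\qquad 0\le t\le1,\quad 0\le i<m,
\]
and set
\[
\Pi_\eta f=p+\kappa\int_0^1(f-p)\,dx,\qquad \kappa(x)=6x(1-x).
\]
In \cite[Subsection 7.3]{BGNN} the powers of $\PF_\eta$ are bounded by means of a uniform Lasota--Yorke inequality, after replacing $T$ by an iterate if its expansion is too weak. For Theorem \ref{main} the elementary bounds on $\Pi_\eta$ suffice. They appear in \cite{BGNN}, and we reprove them.

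\begin{proposition}
For every such $T$, the operators $\PF_\eta=\Pi_\eta\PF\Pi_\eta$ satisfy assumptions (2) and (3) of Theorem \ref{main}.
\end{proposition}

\begin{proof}
On $[a_i,a_{i+1}]$ the values of $p$ are convex combinations of $f(a_i)$ and $f(a_{i+1})$, so $\|p-f\|_\infty\le\eta\|f'\|_\infty$. Differentiating gives $\|p'\|_\infty\le\frac32\|f'\|_\infty$. Since $\|\kappa\|_\infty=\frac32$ and $\|\kappa'\|_\infty=6$,
\[
\|\Pi_\eta f-f\|_\infty\le\tfrac52\eta\|f'\|_\infty,\qquad
\|(\Pi_\eta f)'\|_\infty\le(\tfrac32+6\eta)\|f'\|_\infty.
\]
Thus $\|\Pi_\eta\|_{C^1\to C^1}\le10$, which gives (3). Assumption (2) follows from
\[
\PF_\eta-\PF=(\Pi_\eta-\Id)\PF\Pi_\eta+\PF(\Pi_\eta-\Id).\qedhere
\]
\end{proof}

\begin{remark}\label{rem:example}
Even under the hypotheses of \cite{BGNN}, $\Id-\PF_\eta$ need not be injective on $V_s^0$. Let $e_k(x)=e^{2\pi ikx}$. For real densities $f=\sum_kc_ke_k$, define the norms of $B_w$, $B_s$, $B_{ss}$ as $\sum_k(1+|k|)^r|c_k|$ with $r=0,1,2$ respectively. Let $\PF_\eps\equiv\PF$ be the transfer operator of the doubling map, so that $g=0$, $\PF e_{2k}=e_k$ and $\PF e_{2k+1}=0$. Then $\|\PF\|_{B_w\to B_w}=1$ and $\|\PF^nv\|_s\le2^{1-n}\|v\|_s$ on $V_s^0$. For $\eta=1/m$ put
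\[
\Pi_\eta e_k=e_k\quad(|k|<m),\qquad \Pi_\eta e_{\pm m}=\Pi_\eta e_{\pm2m}=e_{\pm2m},
\]
and $\Pi_\eta e_k=0$ for all other $k$. Then $\PF_\eta$ agrees with $\PF$ on $e_k$ for $|k|<m$, sends $e_{\pm m}$ and $e_{\pm2m}$ to $e_{\pm2m}$, and annihilates the other modes. Consequently $\Pi_\eta-\Id$ and $\PF_\eta-\PF$ have norm at most $2\eta$ from $B_s$ to $B_w$, and $\|\PF_\eta^n\|_{B_s\to B_s}<2$ for all $n$. The family $f_\eta(x)=\eta\cos(4\pi mx)$ lies in $V_s^0$, with $\|f_\eta\|_s\le3$ and $\|f_\eta\|_w=\eta$. All the hypotheses hold, yet $\PF_\eta f_\eta=f_\eta$. In particular, the untruncated series $\sum_k\PF_\eta^kf_\eta$ diverges for every $\eta$.
\end{remark}

\section{Appendix: an explicit error bound}\label{sec:app}
A certified computation needs an inequality from which $l^*$ and $\eta$ can be chosen. One is obtained by applying the step in Lemma \ref{lem} to partial sums and keeping the error terms; this is the usual discrete Duhamel formula.

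\begin{proposition}
In the setting of Theorem \ref{main}, let $l\ge1$, $M=\max_{0\le k<l}\|\PF^k\|_{B_w\to B_w}$ and $u_k=\sum_{j<k}\PF_\eta^jf_\eta$. Then
\begin{equation}\label{bound}
\|\hat h-u_l\|_w\le\Big\|\sum_{k=l}^\infty\PF^kg\Big\|_w+Ml\|g-f_\eta\|_w+M\|\PF-\PF_\eta\|_{B_s\to B_w}\sum_{k=0}^{l-1}\|u_k\|_s.
\end{equation}
\end{proposition}

\begin{proof}
Subtracting $u_{k+1}=f_\eta+\PF_\eta u_k$ from $\hat h=g+\PF\hat h$ gives
\[
\hat h-u_{k+1}=\PF(\hat h-u_k)+d_k,\qquad d_k:=g-f_\eta+(\PF-\PF_\eta)u_k.
\]
Since $u_0=0$, we obtain $\hat h-u_l=\PF^l\hat h+\sum_{k<l}\PF^{l-1-k}d_k$. Now take weak norms and use $\PF^l\hat h=\sum_{k\ge l}\PF^kg$.
\end{proof}

Since $\|u_k\|_s\le\sum_{j<k}\|\PF_\eta^jf_\eta\|_s$, inequality \eqref{bound} implies the three-term estimate on which the algorithm of \cite[Remark 2.3]{BGNN} is based.

\end{document}
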